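\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[title]{appendix}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{prob}{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Multi-reference factor analysis: the exact rank threshold for recovering a covariance matrix from the trispectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of the rank-$r$ covariance matrix of a complex Gaussian signal of length $L$ from noisy, randomly shifted observations. Landa and Shkolnisky proved that the power spectrum and the trispectrum determine the covariance when $r<\sqrt L$ and a technical condition holds, and asked for the exact range of recoverable ranks. We show that, for every $L\ge3$, these moments determine a generic covariance among all covariances of rank at most $r$ if and only if $r\le L-\sqrt{L/2}$. If competitors of every rank are admitted, generic uniqueness holds for $r<\sqrt L$ with no technical condition, and this bound is optimal for infinitely many $L$. Finally, for Gaussian random factors, we give a polynomial-time and statistically consistent algorithm that does not use $r$ and succeeds with high probability up to rank $L/\operatorname{polylog}(L)$.
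\end{abstract}

\section{Introduction}
Principal components analysis relies on the data lying near a subspace of small dimension. Unknown translations destroy this structure, since the translates of a subspace usually span the whole space. When the signals are noisy, or differ substantially from one another, they cannot be aligned beforehand. An alternative is to estimate statistics that are unaffected by translations and to solve for the covariance matrix. This paper determines the ranks for which the statistics of order at most four suffice.

\subsection{The setting}
Let $L\ge3$, and take all indices in $\Z_L$. Following~\cite{LS}, an observation is
\begin{equation}\label{eq:model}
y=R_sx+\xi,\qquad x\sim\C\mathcal N(0,\Sigma_x),\qquad \xi\sim\C\mathcal N(0,\sigma^2I).
\end{equation}
Here $R_s$ is the cyclic shift by $s$, the variables $x,s,\xi$ are independent, the law of $s$ is arbitrary, $\sigma$ is known, and $\Sigma_x$ has rank $r\ge1$.

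\begin{prob}[Multi-reference factor analysis]
Estimate $\Sigma_x$, up to a simultaneous cyclic shift of its rows and columns, from $N$ independent copies of $y$.
\end{prob}

\subsection{Related work}
For a deterministic signal $x$, the model~\eqref{eq:model} is multi-reference alignment, which is solved by moments of order three~\cite{BBMZS,PWBRS}. Recent work extends this to dihedral and projected observations~\cite{BKBE,WW}. In the Gaussian model the odd moments vanish, and the fourth-order trispectrum is used instead. The case $r=1$ was treated in~\cite{ALS}.

The closest work is that of Landa and Shkolnisky~\cite{LS}. Their main result (Theorem~5 there) concerns covariances whose Fourier transform has no zero entry. It states that the moment equations have a unique positive semidefinite (PSD) solution, up to shifts, if $r=1$, or if $r<\sqrt L$ and an auxiliary matrix has a one-dimensional kernel. The last condition was checked only numerically. They also gave a polynomial-time algorithm in this range, proved non-uniqueness for $r=L$, and posed the location of the transition as an open problem. We know of no later improvement.

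Bendory, Dym, Edidin and Suresh~\cite{BDES} proved general uniqueness theorems for a semialgebraic prior under a compact group of ambiguities. Their dimension count agrees with our threshold. However, their theorems apply to a generic linear or affine image of the prior, and not to a fixed prior such as the matrices of rank $r$.

Our uniqueness proofs adapt ideas from rigidity theory. Stress matrices as certificates of global uniqueness are due to Connelly~\cite{Con} (see also~\cite{GHT}), and were brought to matrix completion in~\cite{SC,KTT}. The passage from redundant local uniqueness to global uniqueness is modeled on~\cite{Tan,JJT}, and the parity argument for non-uniqueness on~\cite{Hen,GHT}. Our algorithm combines frequency marching~\cite{BBMZS}, the averaging of cocycles used in the stability theory of representations~\cite{Kaz}, and an anchored convex program as in~\cite{BR,GS}.

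\subsection{Contributions and main results}
\subsubsection{Uniqueness and identifiability}
The main result is Theorem~\ref{thm:main}: a generic covariance of rank $r$ is the only solution of rank at most $r$, up to shifts, exactly when
\[
r\le L-\sqrt{L/2}.
\]
For $L=50$, the range $r\le7$ of~\cite{LS} becomes $r\le45$, and $r=46$ is impossible.

The theorem of~\cite{LS} also excludes PSD solutions of larger rank. Theorem~\ref{thm:psd} proves this conclusion for generic covariances with $r<\sqrt L$, without the technical condition. Proposition~\ref{prop:singer} shows that for infinitely many $L$ it fails on an open set at every rank $r\ge\sqrt L$. In general, therefore, passing $\sqrt L$ requires either selecting a solution by its rank or excluding a set of covariances of positive measure.

\subsubsection{An estimation procedure with guarantees}
For random covariances the excluded set is small. Theorem~\ref{thm:alg} shows that, for Gaussian factors and $r$ up to a constant multiple of $L/\log^{16}L$, with probability at least $1-1/L$ the shifts of the true covariance are the only PSD solutions of any rank. Moreover, a single semidefinite program finds one of them.

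\section{Invariant moments and the identifiability threshold}\label{sec:id}
Let $F$ be the unitary discrete Fourier transform, and put $\hat y=Fy$ and $\Sigma=F\Sigma_xF^*$. The power spectrum and the trispectrum are
\[
P_y[i]=\mathbb E|\hat y_i|^2,\qquad T_y[i,j,l]=\mathbb E\big[\hat y_i\,\overline{\hat y_j}\,\hat y_l\,\overline{\hat y_{i-j+l}}\big].
\]
Noise only adds the known matrix $\sigma^2I$ to $\Sigma$, so we take $\sigma=0$ in this section. Then $X=\Sigma$ satisfies
\begin{equation}\label{eq:mom}
P_y[i]=X[i,i],\qquad T_y[i,j,l]=X[i,j]\,\overline{X[i-j+l,l]}+X[i,i-j+l]\,\overline{X[j,l]}.
\end{equation}
We write $\odot$ for the entrywise product. For $z\in\C^L$ and a matrix $A$, define
\[
(z\star A)[i,j]=z_{j-i}\,A[i,j].
\]

\begin{lem}[{\cite[Lemma 2]{LS}}]\label{lem:LS}
If $\Sigma$ has no zero entry, the solutions of~\eqref{eq:mom} are exactly the matrices $c\star\Sigma$ with $c_0=1$ and $|c_m|=1$ for all $m$.
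\end{lem}

The Hermitian solutions thus form the orbit of $\Sigma$ under the group
\[
\T=\{c\in\C^L:\ c_0=1,\ |c_m|=1,\ c_{-m}=\overline{c_m}\}.
\]
Let $\Gamma\subset\T$ consist of the $L$ characters $\chi_s(m)=e^{2\pi\imath sm/L}$. The shifts of $\Sigma_x$ correspond to $\Omega(\Sigma)=\Gamma\star\Sigma$, so this set is the most one can recover. Throughout, we put
\[
n=\dim\T=\lfloor (L-1)/2\rfloor,\qquad k=L-r.
\]
Note that $k^2>n$ if and only if $r\le L-\sqrt{L/2}$.

Let $\M_r$ be the manifold of Hermitian matrices of rank $r$, and $\M_r^+$ its PSD component. Both have dimension $L^2-k^2$. A property is \emph{generic} if it holds outside a closed set of measure zero. In particular, a generic matrix has no zero entry.

\begin{thm}[Exact rank threshold]\label{thm:main}
Let $L\ge3$ and $1\le r\le L$, and let $\Sigma\in\M_r^+$ be generic.
\begin{enumerate}
\item[(a)] If $r\le L-\sqrt{L/2}$, every Hermitian solution of~\eqref{eq:mom} of rank at most $r$ belongs to $\Omega(\Sigma)$.
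\item[(b)] If $r>L-\sqrt{L/2}$, then~\eqref{eq:mom} has a PSD solution of rank $r$ outside $\Omega(\Sigma)$.
\end{enumerate}
\end{thm}

In case (a), $\Omega(\Sigma)$ is the set of Hermitian solutions of least rank, so the moments determine $r$ as well. The proof is in Appendix~\ref{app:main}, and rests on the next three lemmas.

Call $h\in\C^L$ \emph{odd} if $h_{-m}=-h_m$ for all $m$. For $p\mid L$, let $\T_p$ be the group of $p$-periodic elements of $\T$. Its Lie algebra $\ft_p$ consists of the purely imaginary, odd, $p$-periodic vectors, and has dimension $\lfloor(p-1)/2\rfloor$. The \emph{stresses} of a Hermitian matrix $X$ form the real vector space
\[
\cN_p(X)=\{Y=Y^*:\ YX=0,\ \ \tr(Y(h\star X))=0\text{ for all }h\in\ft_p\}.
\]
We omit the subscript when $p=L$. The first lemma shows that every solution passes its stresses on to $\Sigma$.

\begin{lem}\label{lem:stress}
For generic $\Sigma\in\M_r$, every $p\mid L$ and every $c\in\T_p$, we have $\bar c\star\cN_p(c\star\Sigma)\subseteq\cN_p(\Sigma)$.
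\end{lem}

The second lemma gives local uniqueness, and shows when it survives the deletion of a column.

\begin{lem}\label{lem:local}
Let $\Sigma\in\M_r$ be generic, and let $h\ne0$ be odd.
\begin{enumerate}
\item[(a)] If $k^2\ge n$, there are $u,v\in\ker\Sigma$ with $u^*(h\star\Sigma)v\ne0$.
\item[(b)] If $k(k-1)\ge n$, then for every index $i$ one can in addition require $v_i=0$.
\end{enumerate}
\end{lem}

These two lemmas settle the range $k(k-1)\ge n$. To reach the threshold, we exchange the roles of $\Sigma$ and a stress of rank $k$. The third lemma makes this possible.

\begin{lem}\label{lem:dual}
Suppose that $k\ge1$ and $k(k+1)\le L$. Let $\Sigma\in\M_r$ be generic, and let $\Pi$ be the orthogonal projection onto its range. Then $\Pi(h\star Y)\Pi\ne0$ for every odd $h\ne0$ and every Hermitian $Y\neq0$ with $Y\Sigma=0$.
\end{lem}

The lemmas are proved in Appendices~\ref{app:stress}--\ref{app:dual}. We turn to uniqueness among PSD matrices of all ranks.

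\begin{thm}[No rank constraint]\label{thm:psd}
If $r<\sqrt L$ and $\Sigma\in\M_r^+$ is generic, every PSD solution of~\eqref{eq:mom} belongs to $\Omega(\Sigma)$.
\end{thm}

The proof is in Appendix~\ref{app:psd}. In general, the bound on $r$ cannot be raised.

\begin{prop}\label{prop:singer}
Let $L=q^2+q+1$, where $q$ is a prime power, and let $\sqrt L\le r<L$. For all $\Sigma$ in a nonempty open subset of $\M_r^+$, the equations~\eqref{eq:mom} have a positive definite solution.
\end{prop}
\begin{proof}
By Singer's theorem~\cite{Sin}, there is a set $D\subset\Z_L$ of size $q+1$ whose differences represent every nonzero residue exactly once. The vector $a=\sum_{s\in D}\chi_s$ then has $a_0=q+1$ and $|a_m|=\sqrt q$ for $m\ne0$. The circulant matrix $\Sigma_0[i,j]=a_{j-i}$ is PSD of rank $q+1$. With $c_m=\overline{a_m}/|a_m|$, we have $c\in\T$ and
\[
c\star\Sigma_0=(q+1-\sqrt q)I+\sqrt q\,\mathbf 1\mathbf 1^T\succ0 .
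\]
Since $r\ge q+1$, the matrix $\Sigma_0$ is in the closure of $\M_r^+$. Finally, $c\star\Sigma\succ0$ for all $\Sigma$ near $\Sigma_0$.
\end{proof}

\section{Recovering the covariance matrix}\label{sec:alg}
We now allow any $\sigma\ge0$ and a finite sample. We keep the first step of the procedure of~\cite{LS} and replace the second.

\subsection{Step 1: Estimating the orbit of $\Sigma$}
Algorithm~1 of~\cite{LS} runs in polynomial time and returns a matrix $\widetilde X$. Theorem~7 of~\cite{LS} states that if $\Sigma$ has no zero entry then, whatever its rank,
\begin{equation}\label{eq:step1}
\min_{c_0=1,\ |c_m|=1}\|\widetilde X-c\star\Sigma\|_F\longrightarrow0\qquad\text{almost surely as }N\to\infty.
\end{equation}
This already gives a consistent estimator for known $r$ throughout the range of Theorem~\ref{thm:main}(a). Minimize $\|\widetilde X-c\star X\|_F$ over such $c$ and over $X\succeq0$ of rank at most $r$. The minimizers are bounded, and by~\eqref{eq:step1} each of their limit points $X$ solves~\eqref{eq:mom}, hence lies in $\Omega(\Sigma)$. This estimator requires a nonconvex minimization.

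For the efficient method we first make $\widetilde X$ Hermitian. For $1\le m\le L/2$, take a square root of the phase of $\sum_i\widetilde X[i,i+m]\widetilde X[i+m,i]$. Divide the cyclic diagonals $m$ and $-m$ by it (once, if they coincide). Let $X$ be the Hermitian part of the result. If $\widetilde X$ solves~\eqref{eq:mom} exactly, then $X=c\star\Sigma$ with $c\in\T$.

\subsection{Step 2: Retrieving the phases}
Define
\[
B_X(a,b)=\sum_iX[i,i+a]\,X[i+a,i+a+b]\,X[i+a+b,i].
\]
For $X=c\star\Sigma$ we have $B_X(a,b)=c_ac_b\overline{c_{a+b}}\,B_\Sigma(a,b)$. For a random $\Sigma$, the numbers $B_\Sigma(a,b)$ are nearly positive, so the phases of $B_X$ approximate the bispectrum of $c$. Algorithm~\ref{alg} inverts this bispectrum approximately, and removes the remaining error by convex programming. Arguments are taken in $(-\pi,\pi]$.

\begin{algorithm}
\caption{Phase retrieval by an anchored semidefinite program}\label{alg}
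\begin{algorithmic}[1]
\Statex \textbf{Required:} The Hermitian matrix $X$ from Step 1.
\State Set $\beta(a,b)=B_X(a,b)/|B_X(a,b)|$.
\State Set $\rho(a,d)=\arg\big[\beta(a,1)\,\beta(a+1,d)\,\overline{\beta(1,d)}\,\overline{\beta(a,d+1)}\big]$ and $\gamma_a=\beta(a,1)\exp\big(-\frac{\imath}{L}\sum_d\rho(a,d)\big)$.
\State Choose any $L$th root $\zeta$ of $\prod_a\gamma_a$. Set $g_0=1$ and $g_{a+1}=g_a\zeta/\gamma_a$ for $0\le a\le L-2$.
\State Maximize $\operatorname{Re}\sum_{m\ne0}g_mu_m$ subject to $u_0=1$, $u_{-m}=\overline{u_m}$ and $u\star X\succeq0$.
\State Output $u\star X$ as the estimate of $\Sigma$.
\end{algorithmic}
\end{algorithm}

The first three lines take $O(L^3)$ operations. The fourth is a semidefinite program with $L-1$ real variables and one $L\times L$ constraint. The analysis uses the following deterministic properties.

\begin{cond}\label{cond}
The matrix $\Sigma$ lies in $\M_r^+$, with $r<L$, and has no zero entry. For some $\kappa\ge1$ and $\eps=10^{-4}\kappa^{-2}$:
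\begin{enumerate}
\item[(i)] its nonzero eigenvalues are within $\eps L$ of $L$, and $\Sigma[i,i]\le\eps L$ for all $i$;
\item[(ii)] $\sum_i|\Sigma[i,i+m]|^2$ is within $\eps Lr$ of $Lr$ for all $m\ne0$;
\item[(iii)] $|B_\Sigma(a,b)-Lr|\le\eps Lr$ whenever $a$, $b$ and $a+b$ are all nonzero;
\item[(iv)] $\|h\star\Sigma\|_{\rm op}\le\kappa\sqrt L\,\|h\|_2$ for all $h\in\C^L$ with $h_0=0$.
\end{enumerate}
\end{cond}

\begin{lem}\label{lem:random}
There is an absolute constant $\delta_0>0$ with the following property. Let $1\le r\le\delta_0L/\log^{16}L$, and let $\Sigma_x=VV^*$, where $V\in\C^{L\times r}$ has independent standard complex Gaussian entries. Then $\Sigma$ satisfies Condition~\ref{cond} with probability at least $1-1/L$.
\end{lem}

The next lemma shows that the feasible set of the program has a sharp vertex at the true solution. Any $z$ with $z_0=1$ and $z_{-m}=\overline{z_m}$ can be written uniquely as
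\begin{equation}\label{eq:dec}
z=(1-t)\mathbf 1+te_0+h,\qquad t\in\mathbb R,\quad h_0=0,\quad \textstyle\sum_mh_m=0,
\end{equation}
where $e_0$ is a standard basis vector. We put $\eta=\|h\|_2/\sqrt L$.

\begin{lem}\label{lem:cone}
Under Condition~\ref{cond}, if $z\star\Sigma\succeq0$ then $\eta\le8\kappa t$. In particular, $t\ge0$, with equality only for $z=\mathbf 1$.
\end{lem}

\begin{thm}[Polynomial-time recovery at nearly linear rank]\label{thm:alg}
Suppose that Condition~\ref{cond} holds, as it does with probability at least $1-1/L$ in the setting of Lemma~\ref{lem:random}. Then:
\begin{enumerate}
\item[(a)] every PSD solution of~\eqref{eq:mom}, of any rank, belongs to $\Omega(\Sigma)$;
\item[(b)] on any input $X\in\T\star\Sigma$, Algorithm~\ref{alg} returns an element of $\Omega(\Sigma)$;
\item[(c)] on the input computed from $N$ observations, the distance from the output to $\Omega(\Sigma)$ tends to zero almost surely as $N\to\infty$.
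\end{enumerate}
\end{thm}

The proofs are in Appendices~\ref{app:random}--\ref{app:alg}.

\section{Summary and discussion}
The power spectrum and the trispectrum identify a generic covariance of known rank precisely when $r\le L-\sqrt{L/2}$. The bound $\sqrt L$ remains the threshold for a stronger question, generic uniqueness among all PSD matrices, at least for the lengths of Proposition~\ref{prop:singer}. It is not a barrier for random covariances, even for efficient algorithms.

Several questions remain. We do not have a polynomial-time algorithm that reaches the threshold of Theorem~\ref{thm:main}. The bound in Lemma~\ref{lem:random} is asymptotic: its logarithmic factor is not optimized, and it exceeds $\sqrt L$ only for very large $L$. We have not run numerical experiments. Theorem~\ref{thm:psd} bypasses the technical condition of~\cite{LS}, and does not prove that it holds. Finite-sample error bounds and real-valued signals are not treated here.

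\begin{appendices}
\section{Preliminaries and proof of Lemma~\ref{lem:stress}}\label{app:stress}
We use the following standard facts about semialgebraic sets~\cite{BCR}. Sets defined by first-order polynomial formulas are semialgebraic, and each is a finite union of smooth manifolds. A semialgebraic subset of $\M_r$ with empty interior has closure of measure zero.

The normal space to $\M_r$ at $X$ is $\{Y=Y^*:YX=0\}$, of dimension $k^2$. If $z_{-m}=\overline{z_m}$ for all $m$, then
\begin{equation}\label{eq:adj}
\tr(Y(z\star A))=\tr((\bar z\star Y)A).
\end{equation}
Write $c^{(i)}$ for the vector $(c_{j-i})_j$. A $d$-dimensional subspace of $\C^L$ is \emph{in general position} if its nonzero vectors have at most $d-1$ zeros. The range and kernel of a generic element of $\M_r$ have this property. We record three elementary facts.

\smallskip\noindent\textbf{(F1)} \emph{A polynomial $f$ in the matrix entries that is nonzero at some complex matrix of rank $r$ is generically nonzero on $\M_r$.}

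Indeed, each component of $\M_r$ is parametrized by $UJU^*$, with $J$ a fixed $r\times r$ diagonal sign matrix. The polynomial $f(UJW^T)$ in $(U,W)$ is nonzero. It remains nonzero, as a polynomial in $\operatorname{Re}U$ and $\operatorname{Im}U$, after substituting $W=\overline U$.

\smallskip\noindent\textbf{(F2)} \emph{If $E$ is in general position, $0<\dim E<L$, and $w\odot E\subseteq E$, then $w$ is constant.}

Indeed, let $S$ be any set of $L-\dim E+1\ge2$ indices. The vectors of $E$ supported in $S$ form a line, spanned by a vector whose support is exactly $S$. This line is preserved by $w$, so $w$ is constant on $S$.

\smallskip\noindent\textbf{(F3)} \emph{Let $X$ be Hermitian, and suppose that $(c\star Y)z=0$ for all $Y\in\cN_p(X)$. Then for each $i$ there is an odd $p$-periodic $h$ such that}
\[
u^*(h\star X)v=v_i\cdot u^*(c^{(i)}\odot z)\qquad\text{for all }u,v\in\ker X.
\]

To see this, work in the space of complex matrices $Y$ with $YX=XY=0$. There, the complex span of $\cN_p(X)$ is the common kernel of the functionals $Y\mapsto\tr(Y(h\star X))$, $h\in\ft_p$. The functional $Y\mapsto((c\star Y)z)_i$ vanishes on this kernel, so it is a complex linear combination of them. Now evaluate at $Y=vu^*$.

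\begin{proof}[Proof of Lemma~\ref{lem:stress}]
For each $p$ and $r'$, split the semialgebraic set $\{(c,\Sigma)\in\T_p\times\M_r:\rank(c\star\Sigma)=r'\}$ into finitely many smooth manifolds. By Sard's theorem, a generic $\Sigma$ is a regular value of all their projections to $\M_r$. Fix such a $\Sigma$, let $X=c\star\Sigma$ have rank $r'$, and let $Y\in\cN_p(X)$.

Every tangent vector $\dot\Sigma$ to $\M_r$ at $\Sigma$ lifts to a tangent vector of the piece containing $(c,\Sigma)$. Hence there is $h\in\ft_p$ such that $c\star\dot\Sigma+h\star X$ is tangent to $\M_{r'}$ at $X$. Pairing with $Y$ and using~\eqref{eq:adj} gives $\tr((\bar c\star Y)\dot\Sigma)=0$. So $\bar c\star Y$ is normal to $\M_r$, that is, $(\bar c\star Y)\Sigma=0$. Also, $\tr((\bar c\star Y)(h'\star\Sigma))=\tr(Y(h'\star X))=0$ for all $h'\in\ft_p$.
\end{proof}

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
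For a complex matrix $S$ of rank $r$, consider the statements of the lemma with $u\in\ker S^*$ and $v\in\ker S$. The matrices $AS+SA'$ are exactly those annihilated by all such pairs, and form a space of dimension $L^2-k^2$. Thus (a) holds if and only if the linear map $(A,A',h)\mapsto AS+SA'+h\star S$, with $h$ odd, has rank at least $L^2-k^2+n$.

Adding the matrices $be_i^T$, $b\in\C^L$, enlarges the space $\{AS+SA'\}$ by $k$ dimensions if some $v\in\ker S$ has $v_i\ne0$, and leaves it unchanged otherwise. In the first case, the enlarged space consists of the matrices annihilated by all pairs with $v_i=0$. Hence the map $(A,A',b,h)\mapsto AS+SA'+be_i^T+h\star S$ has rank at least $L^2-k(k-1)+n$ if and only if the first case occurs and (b) holds for $i$.

Both rank conditions say that some minor, a polynomial in $S$, is nonzero. By (F1), it suffices to find one complex example. In (b) it suffices to treat $i=k$, since we may shift rows and columns simultaneously.

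Put $q=k$ in case (a) and $q=k-1$ in case (b), so that $kq\ge n\ge1$. Let $J=\{0,\dots,k\}$, and let $I$ be a set of $k+1$ residues containing $0$ and $-1-tq$ for $0\le t<k$. Let $S$ be all ones on $I\times J$, a permutation matrix on $I^c\times J^c$, and zero elsewhere. Its rank is $1+(L-k-1)=r$. The kernels of $S^*$ and $S$ consist of the zero-sum vectors supported on $I$ and on $J$, respectively.

Suppose that $h$ is odd and that $u^*(h\star S)v=0$ for all admissible $u,v$. With $g_m=h_{m+1}-h_m$, this gives
\[
g_{j-a}=g_j\qquad(a\in I,\ 0\le j<q).
\]
Taking $a=-1$ yields $g_0=\dots=g_q$. The values $a=-1-tq$ then yield $g_0=\dots=g_{kq}$. Since $h$ is odd, $g_{-1-m}=g_m$. So $g$ is constant on the $2n+2\ge L$ consecutive indices $-1-n,\dots,n$. As $\sum_mg_m=0$, we get $g=0$, and therefore $h=0$.\qed

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
For $k$-dimensional subspaces $K_1,K_2\subset\C^L$, identify $K_1\otimes K_2$ with the matrices whose columns lie in $K_1$ and whose rows lie in $K_2$. Call $(K_1,K_2)$ \emph{bad} if there are a nonzero $Y\in K_1\otimes K_2$ and an odd $h\ne0$ with
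\begin{equation}\label{eq:bad}
h\star Y\in K_1\otimes\C^L+\C^L\otimes K_2 .
\end{equation}
Since $Y$ and $h$ range over projective spaces, the bad pairs form a Zariski closed subset of the product of Grassmannians. If this subset is proper, the substitution used in (F1) shows that $(K,\overline K)$ is not bad for generic $K$. Taking $K=\ker\Sigma$ then proves the lemma. So we need only one pair that is not bad.

Let $K_1$ be spanned by the indicators of $k$ disjoint intervals of $k+1$ indices each. Choose $K_2$ in general position, with
\begin{equation}\label{eq:K2}
K_2\cap(\chi\odot K_2)=0\qquad\text{for all }\chi\in\Gamma\setminus\{\mathbf 1\}.
\end{equation}
A generic $K_2$ will do, because~\eqref{eq:K2} is Zariski open and holds for the span of $e_{2a}+e_{2a+1}$, $0\le a<k$.

Suppose that~\eqref{eq:bad} holds. On one of the intervals, all rows of $Y$ equal the same nonzero vector $v\in K_2$. By~\eqref{eq:bad}, differences of consecutive rows of $h\star Y$ within this interval lie in $K_2$. With $g_m=h_{m+1}-h_m$, it follows that $k$ consecutive translates of $g\ne0$ lie in
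\[
W=\{w\in\C^L:\ w\odot v\in K_2\}.
\]
If $v$ has $d$ zeros, then $d<k$, and the map $w\mapsto w\odot v$ on $W$ has a kernel of dimension $d$ and an image of dimension $k-d$. Hence $\dim W=k$. Since $\mathbf 1\in W$, the zero-sum vectors of $W$ form a space of dimension $k-1$.

The $k$ consecutive translates of $g$ have zero sum, so they are linearly dependent. Their span is therefore translation invariant, and contains a character $\chi$. This character has zero sum, so $\chi\ne\mathbf 1$. But $\chi\odot v\in K_2$, which contradicts~\eqref{eq:K2}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsection*{Part (a)}
Let $k^2>n$. We prove the following statement for Hermitian matrices of any signature. By Lemma~\ref{lem:LS}, it implies (a).
\begin{equation}\label{eq:H}
\text{For generic $\Sigma\in\M_r$, if $c\in\T$ and $\rank(c\star\Sigma)\le r$, then $c\in\Gamma$.}
\end{equation}
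Let $X=c\star\Sigma$ have corank $k'\ge k$. Counting equations gives $\dim\cN(X)\ge k'^2-n$, while Lemma~\ref{lem:local}(a) gives $\dim\cN(\Sigma)=k^2-n>0$. By Lemma~\ref{lem:stress}, we conclude that
\begin{equation}\label{eq:eq}
\rank X=r,\qquad c\star\cN(\Sigma)=\cN(X).
\end{equation}

\emph{Case 1: $k(k-1)\ge n$.} Let $z\in\ran X$ and fix $i$. By~\eqref{eq:eq}, $(c\star Y)z=0$ for all $Y\in\cN(\Sigma)$. So (F3) provides an odd $h$ with
\[
u^*(h\star\Sigma)v=v_i\cdot u^*(c^{(i)}\odot z)\qquad(u,v\in\ker\Sigma).
\]
The right side vanishes when $v_i=0$, so $h=0$ by Lemma~\ref{lem:local}(b). Choosing $v$ with $v_i\ne0$ now shows that $c^{(i)}\odot z\in\ran\Sigma$. Comparing dimensions, we obtain $c^{(i)}\odot\ran X=\ran\Sigma$ for every $i$. Thus $c^{(0)}\odot\overline{c^{(1)}}$ preserves $\ran\Sigma$. By (F2), the ratio $c_j/c_{j-1}$ is constant, so $c\in\Gamma$.

\emph{Case 2: $k(k-1)<n<k^2$.} Here $k\ge2$, and
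\[
L\ge2n+1\ge2k(k-1)+3\ge k(k+1).
\]
So Lemma~\ref{lem:dual} applies. Also $r\ge k^2>n$, so $r(r-1)\ge n$, and Case 1 applies to matrices of rank $k$. It gives a dense set $\mathcal G\subset\M_k$ such that, for $Y\in\mathcal G$ and $c\in\T$, the inequality $\rank(c\star Y)\le k$ forces $c\in\Gamma$.

Let $\mathcal U\subset\M_r$ be an open dense set on which~\eqref{eq:eq} and Lemma~\ref{lem:dual} hold. If $\Sigma\in\mathcal U$ has a stress $Y\in\mathcal G$, then the conclusion of~\eqref{eq:H} holds at $\Sigma$. Indeed, by~\eqref{eq:eq}, $c\star Y$ annihilates a matrix of rank $r$, so it has rank at most $k$. The set where the conclusion of~\eqref{eq:H} holds is semialgebraic. Hence it suffices to find such a $\Sigma$ arbitrarily close to any given $\Sigma_0\in\mathcal U$.

Choose $0\ne Y_0\in\cN(\Sigma_0)$. Consider the pairs
\[
\Sigma=U(S\oplus0)U^*,\qquad Y=U(0\oplus G)U^*,
\]
where $U$ is unitary, and $S,G$ are Hermitian of sizes $r$ and $k$. Let $(U_0,S_0,G_0)$ represent $(\Sigma_0,Y_0)$. By~\eqref{eq:adj}, the condition $Y\in\cN(\Sigma)$ reads
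\[
\tr\big((h\star Y)\,U(S\oplus0)U^*\big)=0\qquad(h\in\ft).
\]
For fixed $(U,G)$, these are $n$ real linear equations in $S$. By Lemma~\ref{lem:dual}, they are independent at $(U_0,G_0)$. So, as $(U,G)\to(U_0,G_0)$, they have solutions $S\to S_0$.

The invertible $G$ are dense, and on them $(U,G)\mapsto Y$ is an open map to $\M_k$. We can therefore let $(U,G)\to(U_0,G_0)$ while keeping $Y\in\mathcal G$. The corresponding matrices $\Sigma$ tend to $\Sigma_0$ and eventually lie in $\mathcal U$. This proves~\eqref{eq:H}.

\subsection*{Part (b)}
Let $k^2\le n$, and let $\mathcal H$ be the space of Hermitian matrices. Consider
\[
\Phi:\T\times\M_r^+\to\mathcal H,\qquad\Phi(c,\Sigma')=c\star\Sigma'.
\]
It suffices to find a preimage $(c,\Sigma')$ of $\Sigma$ with $c\notin\Gamma$. Then $\Sigma'=\bar c\star\Sigma$ solves~\eqref{eq:mom}, and it lies outside $\Omega(\Sigma)$ because $\Sigma$ has no zero entry. The rank of $d\Phi$ does not depend on $c$, and is locally constant near a generic $\Sigma$.

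If $k^2<n$, the domain has dimension $n+L^2-k^2>\dim\mathcal H$. By the constant rank theorem, the fiber through $(\mathbf 1,\Sigma)$ has positive dimension. Since $c$ determines $\Sigma'$ on this fiber, infinitely many $c$ occur.

Now let $k^2=n$. The two dimensions agree, and $d\Phi$ is generically invertible by Lemma~\ref{lem:local}(a). Let
\[
\mathcal S=\T\star\{\Sigma'\succeq0:\rank\Sigma'<r\}.
\]
This closed semialgebraic set has dimension at most $n+L^2-(k+1)^2\le L^2-3$. Hence $\mathcal H\setminus\mathcal S$ is connected.

The group $\Gamma$ acts freely on the domain by $(c,\Sigma')\mapsto(c\odot\bar\chi,\chi\star\Sigma')$, and this action preserves $\Phi$. We obtain a smooth map
\[
\Phi^{-1}(\mathcal H\setminus\mathcal S)/\Gamma\longrightarrow\mathcal H\setminus\mathcal S
\]
between manifolds of equal dimension. It is proper, because $\Phi$ preserves the Frobenius norm and limits of lower rank are mapped into $\mathcal S$. Its degree modulo $2$ is therefore defined. The degree is zero, since $-I$ has no preimage. So every regular value has an even number of preimages.

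The union of $\mathcal S$ and the critical values of $\Phi$ is closed and $\T$-invariant, and has measure zero. If it met $\M_r^+$ in a set of positive measure, it would contain the $\T$-orbit of that set. This orbit has positive measure, since $d\Phi$ is generically invertible. Thus a generic $\Sigma\in\M_r^+$ is a regular value outside $\mathcal S$. Besides the class of $(\mathbf 1,\Sigma)$, it has a second preimage, and this one has $c\notin\Gamma$.\qed

\section{Proof of Theorem~\ref{thm:psd}}\label{app:psd}
Write $\Sigma=VV^*$ with $V\in\C^{L\times r}$, and let $X=c\star\Sigma\succeq0$ with $c\in\T$. We must show that $c\in\Gamma$. Let
\[
\mathcal W=\{\nu\in\C^L:\ V^*\diag(\nu)V=0\}
\]
be the space of linear relations among the matrices $V_i^*V_i$, where $V_i$ are the rows of $V$. Rank-one PSD matrices span $\C^{r\times r}$, so generically any $r^2$ of these matrices are independent. Hence $\mathcal W$ is in general position, of dimension $L-r^2\in(0,L)$. It is closed under conjugation, so it is spanned by its real vectors, and some real vector in it has no zero entry.

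As in~\cite{LS}, we use the equality $|X[i,j]|=|\Sigma[i,j]|$. For real $\nu\in\mathcal W$, it gives
\[
\|X^{1/2}\diag(\nu)X^{1/2}\|_F^2=\sum_{i,j}\nu_i\nu_j|\Sigma[i,j]|^2=\|V^*\diag(\nu)V\|_F^2=0 .
\]
Therefore
\begin{equation}\label{eq:iso}
X\diag(\nu)X=0\qquad\text{for all }\nu\in\mathcal W.
\end{equation}
Taking $\nu$ without zero entries, we see that $\dim\ker X\ge L/2$.

The residues $d$ for which $c_{j+d}/c_j$ is independent of $j$ form a subgroup $p\Z_L$, with $p\mid L$. If $p=1$, then $c\in\Gamma$. Suppose that $p\ge2$. The constant $c_{j+p}/c_j$ is an $(L/p)$th root of unity. After multiplying $c$ by a character, we may therefore assume that $c\in\T_p$.

By Lemma~\ref{lem:stress}, $(\bar c\star Y)z=0$ for all $Y\in\cN_p(X)$ and $z\in\ran\Sigma$. By (F3), the sesquilinear forms on $\ker X$ given by
\begin{equation}\label{eq:forms}
(u,v)\mapsto v_i\cdot u^*\big(\overline{c^{(i)}}\odot z\big),\qquad i\in\Z_L,\ z\in\ran\Sigma,
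\end{equation}
span a space of dimension at most $\lfloor(p-1)/2\rfloor<p/2$. We show that this is impossible.

Let $Z=\{i:\overline{c^{(i)}}\odot\ran\Sigma\subseteq\ran X\}$. If $i,j\in Z$, then~\eqref{eq:iso} shows that multiplication by $c^{(i)}\odot\overline{c^{(j)}}$ preserves $\mathcal W$. By (F2) this vector is constant, so $i-j\in p\Z_L$. Hence $|Z|\le L/p$.

The diagonal of $X$ is positive, so $\ker X$ contains no standard basis vector. Consequently, the vectors of $\ker X$ supported in $Z$ form a space of dimension at most $L/p-1$. The functionals $v\mapsto v_i$ on $\ker X$, for $i\notin Z$, therefore span a space of dimension at least
\[
\frac L2-\frac Lp+1=\frac p2+\frac{(L-p)(p-2)}{2p}\ge\frac p2 .
\]
Choose a basis among these functionals. For each chosen $i$, there is $z\in\ran\Sigma$ for which the second factor in~\eqref{eq:forms} is not identically zero, because $i\notin Z$. The resulting forms are linearly independent, and there are at least $p/2$ of them. This is the required contradiction.\qed

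\section{Proof of Lemma~\ref{lem:random}}\label{app:random}
By unitary invariance we may take $\Sigma=VV^*$. Almost surely, it has rank $r$ and no zero entry. The letter $C$ denotes absolute constants. A small $\delta_0$ forces $L$ to be large. We use three standard estimates.
\begin{itemize}
\item The singular values of $V$ are within $C(\sqrt r+\sqrt\tau)$ of $\sqrt L$, with probability at least $1-Ce^{-\tau}$~\cite[Theorem 4.6.1]{Ver}.
\item A quadratic form with matrix $A$ in a standard Gaussian vector is within $C(\|A\|_F\sqrt\tau+\|A\|_{\rm op}\tau)$ of its mean, with probability at least $1-Ce^{-\tau}$~\cite[Theorem 6.2.1]{Ver}.
\item A Gaussian polynomial of degree $d\le6$ is within $C\log^{d/2}L$ standard deviations of its mean, with probability at least $1-L^{-4}$~\cite[Theorem 6.7]{Jan}.
\end{itemize}

\emph{Property (iv).} Let $I,J,M\subseteq\Z_L$ be nonempty, with $0\notin M$, and put $s=\max(|I|,|J|,|M|)$. Let $A$ be the indicator matrix of $\{(i,j)\in I\times J:j-i\in M\}$. Any two of $i,j,j-i$ determine the third, so $\|A\|_F^2\le|I||J||M|/s$.

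The sum $\sum_{i,j}A[i,j]\Sigma[i,j]$ is a quadratic form in $V$ with matrix $I_r\otimes A$, and its mean is zero. At most $L^{3s}$ triples $(I,J,M)$ have a given value of $s$. Take $\tau=6s\log L$ and apply a union bound. With probability at least $1-CL^{-3}$, all triples satisfy
\begin{equation}\label{eq:flat}
\big|\mathbf 1_I^T(\mathbf 1_M\star\Sigma)\mathbf 1_J\big|\le C\sqrt L\,\log L\,\sqrt{|I||J||M|}.
\end{equation}
A nonnegative vector $w$, with sorted entries $w_1\ge\dots\ge w_L\ge w_{L+1}=0$, is a combination of indicators of sets of sizes $s=1,\dots,L$, with coefficients $w_s-w_{s+1}$. The sets with nonzero coefficients lie in its support, and
\[
\sum_s(w_s-w_{s+1})\sqrt s=\sum_sw_s(\sqrt s-\sqrt{s-1})\le\sqrt{1+\log L}\,\|w\|_2 .
\]
A complex vector is a combination of four nonnegative ones. Expanding all three arguments of $(u,h,v)\mapsto u^T(h\star\Sigma)v$ in this way and applying~\eqref{eq:flat}, we obtain (iv) with $\kappa=C\log^{5/2}L$.

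\emph{Properties (i)--(iii).} Each summand of $B_\Sigma(a,b)$ in (iii) has the form $(V_iV_j^*)(V_jV_l^*)(V_lV_i^*)$, with three distinct rows. Its mean is $r$. By H\"older's inequality, its second absolute moment is at most $\mathbb E|V_0V_1^*|^6=6r(r+1)(r+2)$. It is independent of all but at most seven of the summands. Thus $B_\Sigma(a,b)$ is a polynomial of degree $6$, with mean $Lr$ and variance at most $CLr^3$. In the same way, the sum in (ii) has degree $4$, mean $Lr$ and variance at most $CLr^2$.

The first two estimates above control the eigenvalues and the diagonal entries of $\Sigma$. Altogether, with probability at least $1-CL^{-2}$, properties (i)--(iii) hold with $\eps$ replaced by
\[
C\sqrt{r/L}\,\log^3L\le C\sqrt{\delta_0}\,\log^{-5}L .
\]
For small $\delta_0$, this is at most $10^{-4}\kappa^{-2}$.\qed

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}
Let $\Pi$ and $Q$ be the orthogonal projections onto $\ran\Sigma$ and $\ker\Sigma$. Let $D$ be the diagonal part of $\Sigma$, and put $E=h\star\Sigma$. Then
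\[
z\star\Sigma=(1-t)\Sigma+tD+E .
\]
If $\eta=0$, pairing with $Q$ gives $t\tr(QD)\ge0$, and so $t\ge0$. From now on let $\eta>0$.

Since $\sum_mh_m=0$, we have
\[
\tr(E^2\Sigma)=\sum_{a,b\ne0}h_ah_b\big(B_\Sigma(a,b)-Lr\big).
\]
By (iii), the terms with $a+b\ne0$ contribute at most $\eps Lr\|h\|_1^2\le\eps L^3r\eta^2$. By (i) and (ii), $B_\Sigma(a,-a)=\sum_i\Sigma[i,i]\,|\Sigma[i,i+a]|^2\le2\eps L^2r$. So the remaining terms contribute at most $2\eps L^3r\eta^2$. As $\Sigma\succeq(1-\eps)L\,\Pi$, we obtain
\[
\|\Pi E\|_F^2\le4\eps L^2r\eta^2 .
\]
By (ii), $\|E\|_F^2\ge(1-\eps)L^2r\eta^2$. Using also $\tr E=0$, we get
\begin{align*}
\|QEQ\|_F^2&\ge\|E\|_F^2-2\|\Pi E\|_F^2\ge(1-9\eps)L^2r\eta^2,\\
\tr(QE)&=-\tr(\Pi E)\le\sqrt r\,\|\Pi E\|_F\le2\sqrt\eps\,Lr\eta .
\end{align*}
Put $Y=Q(\kappa L\eta I-E)Q$. By (iv), $0\preceq Y\preceq2\kappa L\eta I$. Since $\tr D\le2Lr$, we have
\[
0\le\tr(YD)\le4\kappa L^2r\eta,\qquad \tr(YE)\le-(1-9\eps-2\kappa\sqrt\eps)L^2r\eta^2\le-\tfrac12L^2r\eta^2 .
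\]
Finally, $Y\Sigma=0$, so $0\le\tr(Y(z\star\Sigma))=t\tr(YD)+\tr(YE)$. This forces $t>0$ and $\eta\le8\kappa t$.\qed

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}
\emph{Part (a).} Let $X=c\star\Sigma\succeq0$ with $c\in\T$. We have $\tr X=\tr\Sigma$, $\tr X^2=\tr\Sigma^2$ and $\tr(X(X-LI)^2)\ge0$. Together with (i), this gives
\[
\tr\Sigma^3-\tr X^3\le\tr(\Sigma(\Sigma-LI)^2)\le\eps L^3r .
\]
The left side equals $\sum_{a,b}B_\Sigma(a,b)(1-c_ac_b\overline{c_{a+b}})$, and the terms in which $a$, $b$ or $a+b$ is zero vanish.

Write $c=\sum_sw_s\chi_s$. The $w_s$ are real, $\sum_sw_s^2=1$, and $\sum_{a,b}c_ac_b\overline{c_{a+b}}=L^2\sum_sw_s^3$. By (iii), the left side above is at least $L^3r(1-\sum_sw_s^3-2\eps)$. Hence
\[
\max_sw_s\ge\sum_sw_s^3\ge1-3\eps .
\]
After multiplying $c$ by a character, we may assume that $w_0\ge1-3\eps$.

Decompose $z=c$ as in~\eqref{eq:dec}. Then $w_0=1-t(L-1)/L$, so $0\le t\le5\eps$. Since $|c_m|=1$, we also have $L\eta^2=(L-1)t(2-t)$, and thus $\eta^2\ge t$. Lemma~\ref{lem:cone} now gives
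\[
t\le64\kappa^2t^2\le320\kappa^2\eps\,t .
\]
As $320\kappa^2\eps<1$, we conclude that $t=0$ and $c=\mathbf 1$.

\emph{Part (b).} Let $X=c\star\Sigma$. If $a$, $b$ or $a+b$ is zero, then $B_\Sigma(a,b)>0$. Together with (iii), this shows that for all $a,b$,
\[
\beta(a,b)=c_ac_b\overline{c_{a+b}}\,e^{\imath\theta(a,b)},\qquad|\theta(a,b)|\le2\eps .
\]
The factors of $c$ cancel in the product defining $\rho$. Since $8\eps<\pi$,
\[
\rho(a,d)=\theta(a,1)+\theta(a+1,d)-\theta(1,d)-\theta(a,d+1).
\]
Put $\psi_a=\frac1L\sum_d\theta(a,d)$ and $\tilde c_a=c_ae^{\imath\psi_a}$, so that $|\psi_a|\le2\eps$ and $\tilde c_0=1$. Averaging $\rho$ over $d$ gives exactly $\gamma_a=\tilde c_a\tilde c_1/\tilde c_{a+1}$. Hence $\prod_a\gamma_a=\tilde c_1^{\,L}$, and $\zeta=\tilde c_1\chi(1)$ for some $\chi\in\Gamma$. By induction, $g=\tilde c\odot\chi$.

In the semidefinite program, substitute $z=u\odot c\odot\chi$. The constraint $u\star X\succeq0$ becomes $z\star\Sigma\succeq0$, and the objective becomes $\operatorname{Re}\sum_{m\ne0}e^{\imath\psi_m}z_m$. The point $z=\mathbf 1$ is feasible. For any feasible $z$, decomposed as in~\eqref{eq:dec}, the objective at $z$ minus the objective at $\mathbf 1$ is
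\[
-t\sum_{m\ne0}\cos\psi_m+\operatorname{Re}\sum_{m\ne0}(e^{\imath\psi_m}-1)h_m\le-\tfrac12Lt+2\eps L\eta\le-\tfrac13Lt,
\]
by Lemma~\ref{lem:cone}. So $z=\mathbf 1$ is the unique maximizer, and the output is $\bar\chi\star\Sigma\in\Omega(\Sigma)$. The same inequality, with $\eta\le8\kappa t$, bounds $\|z-\mathbf 1\|_2$ linearly in the objective gap. Thus solving the program to a given precision recovers $\Sigma$ to a comparable precision.

\emph{Part (c).} Work on the event~\eqref{eq:step1}, and let $X_N$ be the input for sample size $N$. Every subsequence has a further subsequence along which $X_N\to X\in\T\star\Sigma$ and the chosen roots $\zeta$ converge. At $X$, the numbers $B_X(a,b)$ are nonzero and $|\rho|<\pi$. So the vectors $g$ converge to a valid output of line~3 for $X$.

The feasible sets are eventually uniformly bounded, because $\|u\star X_N\|_F\le\tr X_N$ for feasible $u$, and $X$ has no zero entry. Every limit point of the maximizers is feasible for $X$. Let $u^\circ$ be the unique maximizer for $X$. For $0<\delta<1$, the point $(1-\delta)u^\circ+\delta e_0$ is strictly feasible for $X$, since the diagonal of $X$ is positive. Hence it is feasible for $X_N$ when $N$ is large. Letting $\delta\to0$, we see that every limit point is optimal, and so equals $u^\circ$. By part (b), the outputs along this subsequence converge to an element of $\Omega(\Sigma)$.\qed
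\end{appendices}

\end{document}
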